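# Congruence primes of the Ikeda–Miyawaki lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show first that a large prime dividing the normalized period of an Ikeda–Miyawaki lift gives a congruence between this lift and a non-lift. We show next that in degree at least nine the lift does not vanish modulo large primes. It follows that in these degrees Ikeda's period conjecture implies the congruence conjecture of Ibukiyama, Katsurada, Poor and Yuen, up to a factor depending on only one of the two elliptic forms.

## 1. Introduction

This paper is concerned with the arithmetic meaning of the period of the Ikeda–Miyawaki lift. Fix positive integers $k,n$ with $k+n$ odd and $k>n+1$, and put $\kappa=k+n+1$. Let $f$ and $g$ be primitive forms for $SL_2(\mathbb Z)$ of weights $2k$ and $\kappa$, and let $h$ be the Kohnen eigenform attached to $f$. Ikeda [Ik2] associated with them a cusp form $\mathcal F_{h,g}$ of weight $\kappa$ and degree $2n+1$. He predicted that a certain product of $L$-values, divided by the period of $\mathcal F_{h,g}$, gives a constant $C_{h,g}$ which is a power of $2$. Ibukiyama, Katsurada and Kojima [IKK] proved that $C_{h,g}$ is algebraic, and computed it in two cases.

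The interest of such a period lies in its prime factors. By the principle of Doi, Hida and Ishii [DHI], they should give congruences between lifts and non-lifts. For $\mathcal F_{h,g}$ this was conjectured by Ibukiyama, Katsurada, Poor and Yuen [IKPY] (cf. Conjecture 3.1; see also [Du]). The known method ([Ka1], [Ka2], [IKPY]) meets two obstacles even if Ikeda's conjecture is granted. The prime must not divide an auxiliary product of critical values of $f$ and $\mathrm{St}(g)$, and it must not divide all the Fourier coefficients of the lift. Both conditions have had to be checked numerically, case by case.

We consider primes $p>2\kappa$ at which $f$ and $g$ have large residual image. First we remove the former obstacle for every $n$: if the prime divides
$$\frac{\langle \mathcal F_{h,g},\mathcal F_{h,g}\rangle}{c_{\mathcal F_{h,g}}(A)^2\langle g,g\rangle\langle f,f\rangle^n}$$
for some $A$, then $\mathcal F_{h,g}$ is congruent to a non-lift (cf. Theorem 3.2). Next we remove the latter obstacle for $n\ge4$ (cf. Theorem 3.3). This strengthens the non-vanishing problem studied in [At] and [KY] to a statement modulo $p$.

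Together these results give Corollary 3.4, which falls short of Conjecture 3.1 in three respects, apart from the hypotheses above. It involves $C_{h,g}$, which we do not evaluate. It involves the central value of one quadratic twist of $f$, which may be chosen freely. For $n\le3$ it still needs the condition on Fourier coefficients. Theorems 3.2 and 3.3 themselves depend on no conjecture.

Theorem 3.2 rests on a simultaneous non-vanishing theorem modulo $p$ for Dirichlet twists of $L(j,f)$ and $L(1,g,\mathrm{St})$ (cf. Theorem 6.1). Theorem 3.3 rests on a characteristic $p$ analogue of the virtual non-vanishing of cup products [Ve], proved by means of Hecke-equivariant vector bundles (cf. Theorem 7.1).

The plan is as follows. In Section 2 we normalize the $L$-values, and in Section 3 we state the main results. Section 4 recalls the pullback formula. Sections 5 and 6 treat twisted $L$-values, and Section 7 treats products of modular forms modulo $p$. The main theorems are proved in Section 8.

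**Notation.** We fix a prime $p>2\kappa$ and identify $\mathbb C$ with $\overline{\mathbb Q}_p$. Let $v$ be the valuation with $v(p)=1$, $\mathcal O$ its valuation ring, $\mathfrak P$ the maximal ideal, and $\mathbb F=\mathcal O/\mathfrak P$. We write $a\sim b$ if $a\in\mathcal O^\times b$. For a modular form $F$ with Fourier coefficients $c_F(A)$, put $v(F)=\min_Av(c_F(A))$, and call $F$ integral if $v(F)\ge0$. Hecke eigenforms are taken with real coefficients. We put $\mathbf e(z)=e^{2\pi iz}$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. Dirichlet characters are primitive, with conductor prime to $p$.

## 2. $L$-values and periods

Let $\phi\in S_w(SL_2(\mathbb Z))$ be a primitive form and $\rho_\phi$ its $p$-adic Galois representation. We call $\phi$ *large* if $w<p-1$ and the image of $\bar\rho_\phi$ contains $SL_2(\mathbb F_p)$. For a given $\phi$ this excludes only finitely many $p$ [Ri]. Assume that $\phi$ is large.

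For $x,y\in\mathbb P^1(\mathbb Q)$ and $P\in\mathbb Z[z]$ of degree at most $w-2$, consider the modular symbol $\int_x^y\phi(z)P(z)dz$. Write its two components under $z\mapsto-\bar z$ as $\Omega_\pm(\phi)\Phi^\pm\{x,y\}(P)$, where the values of $\Phi^\pm$ lie in $\mathcal O\cap\mathbb Q(\phi)$ and not all in $\mathfrak P$. Let $1\le j\le w-1$, let $\chi$ have conductor $M$, and put $\pm=\chi(-1)(-1)^j$. With the signs suitably labelled, we have
$$L_{alg}(j,\phi,\chi):=\frac{\Gamma_{\mathbb C}(j)L(j,\phi,\chi)}{\tau(\chi)\Omega_\pm(\phi)}\sim\sum_{b\bmod M}\bar\chi(b)\lambda(b/M),\tag{2.1}$$
where $\lambda(x)=\Phi^\pm\{x,\infty\}((z-x)^{j-1})$.

Let $\psi$ have $2$-power conductor, and let $\chi_1$ have $p$-power order and conductor $Q$. Then $\chi_1\equiv1\bmod\mathfrak P$ on integers prime to $Q$, and $q\equiv1\bmod p$ for all primes $q\mid Q$. The Hecke relations for $\lambda$ therefore give, up to a unit,
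$$L_{alg}(j,\phi,\psi\chi_1)\equiv L_{alg}(j,\phi,\psi)\prod_{q\mid Q}\big(c_\phi(q)-\psi(q)-\bar\psi(q)\big)\bmod\mathfrak P.\tag{2.2}$$

For an eigenform $F$, let $\mathrm{pr}_F$ be the orthogonal projection onto $\mathbb CF$. Put
$$e(\phi)=v\big(\langle\phi,\phi\rangle/\Omega_+(\phi)\Omega_-(\phi)\big).$$
The following is Hida's formula for the congruence number ([Hi]; see [DFG] for the freeness of the cohomology over the Hecke algebra).

**Proposition 2.1.** *We have $e(\phi)\ge0$. The $\mathcal O$-algebra generated on $S_w(SL_2(\mathbb Z))$ by the $T(\ell)$, $\ell\ne p$, contains $\eta\,\mathrm{pr}_\phi$ for some $\eta$ with $v(\eta)=e(\phi)$.*

For an eigenform $F\in S_w(Sp_m(\mathbb Z))$, put
$$L_{alg}(s,F,\chi,\mathrm{St})=\Gamma_{\mathbb C}(s)\prod_{i=1}^m\Gamma_{\mathbb C}(s+w-i)\cdot\frac{L(s,F,\chi,\mathrm{St})}{\langle F,F\rangle}.$$
We omit $\chi$ when it is trivial. Finally, as in [IKK], put
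$$L_{alg}(k+n,\mathrm{St}(g)\otimes f)=\frac{\Gamma_{\mathbb C}(k+n)\Gamma_{\mathbb C}(2n+1)\Gamma_{\mathbb C}(2k+2n)L(k+n,\mathrm{St}(g)\otimes f)}{\langle g,g\rangle^2\,\Omega_+(f)}.$$

## 3. Ikeda–Miyawaki lift and congruences

Normalize $h\in S^+_{k+1/2}(\varGamma_0(4))$ by $v(h)=0$. Let $I\in S_\kappa(Sp_{2n+2}(\mathbb Z))$ be its Duke–Imamoḡlu–Ikeda lift [Ik1]. It is integral [Ko]. Write
$$I\begin{pmatrix}Z&0\\0&\tau\end{pmatrix}=\sum_g\widetilde{\mathcal F}_{h,g}(Z)\,g(\tau),$$
where $g$ runs over the primitive forms of weight $\kappa$. Then $\mathcal F_{h,g}=\langle g,g\rangle\widetilde{\mathcal F}_{h,g}$. If $F=\widetilde{\mathcal F}_{h,g}$ is non-zero, it is an eigenform, and by [Ik2]
$$L(s,F,\mathrm{St})=L(s,g,\mathrm{St})\prod_{i=1}^{2n}L(s+k+n-i,f).\tag{3.1}$$
We say that an eigenform in $S_\kappa(Sp_{2n+1}(\mathbb Z))$ satisfying (3.1) is *of type* $(f,g)$. It is unique up to scalars, by multiplicity one ([AMR], [CL]). An eigenform which is not of type $(f',g')$ for any primitive forms $f',g'$ of weights $2k,\kappa$ is called a *non-lift*.

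Let $\mathbf L$ be the ring generated by all the Hecke operators $T(\ell)$ and $T_j(\ell^2)$. It preserves integrality [Ka1]. Two eigenforms are *congruent* if their eigenvalues on $\mathbf L$ agree modulo $\mathfrak P$. Put
$$\mathcal L(f,g)=L_{alg}(k+n,\mathrm{St}(g)\otimes f)\prod_{i=1}^{n-1}L_{alg}(2i+1,f,\mathrm{St}),\qquad \mathcal P(F)=\frac{\langle F,F\rangle}{\langle g,g\rangle\langle f,f\rangle^n}.$$
The constant $C_{h,g}$ of [IKK] is defined by
$$C_{h,g}\,\mathcal P(\widetilde{\mathcal F}_{h,g})=\frac{\langle h,h\rangle\Omega_+(f)}{\langle f,f\rangle}\,\mathcal L(f,g)\prod_{i=1}^n\Gamma_{\mathbb C}(2i)\zeta(2i).\tag{3.2}$$
Ikeda's conjecture predicts that it is a power of $2$. The conjecture of [IKPY] is essentially the following.

**Conjecture 3.1.** *If $\mathfrak P$ divides $\mathcal L(f,g)$, then $\mathcal F_{h,g}$ is congruent to a non-lift.*

Our main results are these.

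**Theorem 3.2.** *Let $f$ and $g$ be large, and let $F$ be of type $(f,g)$ with $v(F)=0$.*

1. *If an element of $\mathbf L\otimes\mathcal O$ acts on cusp forms as $\eta\,\mathrm{pr}_F$, then*
$$v(\eta)\ge v\left(\frac{\langle F,F\rangle}{\Omega_+(g)\Omega_-(g)\,\big(\Omega_+(f)\Omega_-(f)\big)^n}\right).$$
2. *If $v(\mathcal P(F))+(n-1)e(f)>0$, then $F$ is congruent to a non-lift. In particular this holds if $\mathfrak P$ divides $\mathcal P(F)$.*

For a positive definite half-integral matrix $A$ of degree $2n+1$, let $\phi_A(\tau,z)$ be the Fourier–Jacobi coefficient of $I$ of index $A$. Thus $\phi_A(\tau,0)=\sum_gc_{\widetilde{\mathcal F}_{h,g}}(A)g(\tau)$.

**Theorem 3.3.** *Let $n\ge4$ and let $f$ be large. Then the forms $\phi_A(\tau,0)$ generate the $\mathcal O$-module of integral forms in $S_\kappa(SL_2(\mathbb Z))$. In particular $v(\widetilde{\mathcal F}_{h,g})\le0$ for every $g$.*

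**Corollary 3.4.** *Let $f$ and $g$ be large. If $n\le3$, assume also that $v(\widetilde{\mathcal F}_{h,g})\le0$. Suppose that*
$$v(\mathcal L(f,g))>v(C_{h,g})+v(L_{alg}(k,f,\chi_D))$$
*for some fundamental discriminant $D$ prime to $p$ with $(-1)^kD>0$. Then $\mathcal F_{h,g}$ is congruent to a non-lift.*

*In particular, if $n\ge4$ and one of the values $L_{alg}(k,f,\chi_D)$ is a unit, then Ikeda's conjecture implies Conjecture 3.1 at $\mathfrak P$.*

*Proof.* By [KZ],
$$\langle h,h\rangle\Omega_+(f)/\langle f,f\rangle\sim c_h(|D|)^2/L_{alg}(k,f,\chi_D).$$
The zeta values in (3.2) lie in $\mathcal O$, because $2n<p-1$. Hence $v(\mathcal P(\widetilde{\mathcal F}_{h,g}))>0$. Since $v(\widetilde{\mathcal F}_{h,g})\le0$, this remains true after rescaling to $v(F)=0$. Now apply Theorem 3.2 (2). ∎

## 4. Pullback of twisted Siegel Eisenstein series

We use the pullback formula of Böcherer and Schmidt [BS, Theorem 3.1], in the level one form given by Katsurada [Ka3].

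**Proposition 4.1.** *Let $m$ be odd with $\kappa>m+1$, and let $\chi$ be even with $\chi^2\ne1$. For every positive definite half-integral $A$ of degree $m$, there is an integral form $G_A\in S_\kappa(Sp_m(\mathbb Z))$ such that*
$$\langle G_A,F\rangle/\langle F,F\rangle\sim c_F(A)L_{alg}(1,F,\chi,\mathrm{St})$$
*for all eigenforms $F$.*

We recall why no power of $p$ intervenes. One starts from the twisted Eisenstein series of degree $2m$ and weight $m+1$, which is holomorphic since $\chi^2\neq1$. After normalization its coefficients are integral, being products of Dirichlet $L$-values at $0$ and values of Siegel series. One applies the differential operator of [BS], takes the trace to level one, and takes the $A$-th coefficient in the second variable. These steps preserve integrality, as $p>2\kappa$ and the level is prime to $p$. The constant in the formula consists of powers of $2$ and of the conductor, Gauss sums, and factorials of integers less than $2\kappa$ (compare [IKK, Section 4]).

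**Corollary 4.2.** *If an element of $\mathbf L\otimes\mathcal O$ acts as $\eta\,\mathrm{pr}_F$, then*
$$v(\eta)+2v(F)+v(L_{alg}(1,F,\chi,\mathrm{St}))\ge0.$$

*Proof.* Choose $A$ with $v(c_F(A))=v(F)$. The form $\eta\,\mathrm{pr}_F(G_A)$ is integral. ∎

## 5. Twists of Hecke $L$-values

Non-vanishing modulo $p$ of twisted Hecke $L$-values goes back to [AS]. For prime power conductors see [KS] and the recent preprint [Cu]. We prove the version we need, without claiming priority for it. The first step is the trace argument of Washington and Sinnott [Si].

**Proposition 5.1.** *Let $\phi$ be large of weight $w$, and let $1\le j\le w-1$. Then $L_{alg}(j,\phi,\psi)$ is a unit for all but finitely many $\psi$ of $2$-power conductor.*

*Proof.* Suppose that infinitely many $\psi$ of one parity are exceptional. Let $\Phi\ne0$ be the reduction of the relevant $\Phi^\pm$. It takes values in a finite field $\mathbb F_0$ containing $\sqrt{-1}$. Let $\zeta$, of order $2^c$, generate the $2$-Sylow subgroup of $\mathbb F_0^\times$.

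The group $SL_2(\mathbb Z[1/2])$ acts on symbols. Put $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and for odd $a$ put
$$\Phi_a=\sum_{y\bmod2^c}\zeta^{-ay}\,\Phi|\mathbf n(y/2^c),\qquad\beta_a(x)=\Phi_a\{x,\infty\}(z^{j-1}).$$
Then $\beta_a(x+p/2)=-\beta_a(x)$. Also $\Phi_a|\gamma=\Phi_{ad^2}$ if $\gamma\in\varGamma_0(2^{2c})$ has upper left entry $d$.

For $t\ge2c$ and odd $u\bmod2^c$, call $(t,u)$ *null* if $\beta_a(b/2^t)=0$ whenever $p\mid b$ and $ab\equiv u\bmod2^c$.

*Step 1: infinitely many pairs are null.* Let $\psi$ be exceptional of conductor $2^t$, $t\ge2c$. Define the odd integer $u$ by $\psi(1+2^{t-c}y)=\zeta^{uy}$. Multiply the sum in (2.1) by $\psi(b)$ and take the trace to $\mathbb F_0$. A $2$-power root of unity outside $\mathbb F_0$ has trace zero. Hence
$$\sum_{y\bmod 2^c}\zeta^{-uy}\lambda(b/2^t+by/2^c)=0$$
for all odd $b$. This says that $(t,u)$ is null.

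We record a consequence of nullity. Let $x={}^t(x_1,x_2)$ and $y={}^t(y_1,y_2)$ be primitive integral vectors, viewed also as cusps. Suppose that $2^{2c}p\mid x_2$, $p\mid y_1$ and $\det(x,y)=2^t$ with $t\geq 2c$. Then
$$(t,ax_1y_1)\text{ is null}\ \Longrightarrow\ \beta_a(x)=\beta_a(y).\tag{5.1}$$
Indeed, take $\gamma\in SL_2(\mathbb Z)$ with first column $x$ which is diagonal modulo $p$. Then $\gamma^{-1}y={}^t(b,2^t)$ with $p\mid b$ and $x_1b\equiv y_1\bmod2^c$, and $z^{j-1}$ is an eigenvector of $\gamma$.

*Step 2: all pairs are null.* Let $H_0$ be the order of $2$ modulo $p^2\prod i$, the product being over the odd $i<2^c$. Note that $H_0\ge c$. Suppose that $(t_1,u)$ and $(t_1+H,u)$ are null, where $H$ is a positive multiple of $H_0$. We claim that every $(t,u')$ with $t\ge2c$ and $c\le t_1-t<t$ is null.

Put $s=t_1-t$. Given $a$ and an odd multiple $b$ of $p$, choose $r=pi$, with $i<2^c$ odd, such that $ab^2\equiv ur\bmod2^c$. Put
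$$y={}^t(b,2^t),\qquad y'={}^t(b+2^sr,2^t),\qquad x=(y'-2^Hy)/r.$$
Then $x$ is integral, $2^{2c}p\mid x_2$, and $rx_1\equiv b\bmod2^c$. Moreover $\det(x,y)=2^{t_1}$ and $\det(x,y')=2^{t_1+H}$, so $x$ is primitive. By (5.1), $\beta_a(y)=\beta_a(y')$.

Thus, on each class of such $b$ modulo $2^c$, the function $\beta_a(b/2^t)$ has the periods $2^sr$ and $2^tp$. It therefore has the period $2^sp$. But it changes sign under $b\mapsto b+2^{t-1}p$, so it vanishes. This proves the claim.

By Step 1 and the pigeonhole principle, the claim applies with $t_1$ arbitrarily large. So all pairs with $t_1/2<t\le t_1-c$ are null. Descending induction on $t$, with $s=c$ and $H=H_0$, covers all smaller $t\ge2c$.

*Step 3: a contradiction.* Let $E$ be generated by $\mathbf n(p\mathbb Z[1/2])$ and its transpose. It contains the principal congruence subgroup of level $p^2$ of $SL_2(\mathbb Z[1/2])$ ([Va], [Li]).

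Put $M=2^{2c}p^2$ and let $\gamma\in\varGamma(M)$ with $\gamma\infty\neq\infty$. Then $\infty$ and $\gamma\infty$ are joined by a chain of edges $\{\delta\infty,\delta0\}$ with $\delta\in E$. Apply to this chain the map
$$z\mapsto\gamma\infty+2^{-2H}(z-\gamma\infty),$$
which lies in $E$ for sufficiently divisible $H$. It fixes the end points. For large $H$, all vertices of the new chain have denominator divisible by $2^{2c}$. Hence $\beta_a(\gamma\infty)=\beta_a(\infty)$ by (5.1).

Sum over $a$. The $\varGamma_0(4)$-invariant symbol $\Phi^0=\Phi-\Phi|\mathbf n(1/2)$ then satisfies $\Phi^0\{x,\gamma x\}(z^{j-1})=0$ for all $x$ and all $\gamma\in\varGamma(M)$. The polynomials of degree at most $w-2$ form an irreducible $SL_2(\mathbb F_p)$-module, so $\Phi^0\{x,\gamma x\}=0$.

On such a symbol, $T(q)$ acts by $q+1\equiv2$ for every prime $q\equiv1\bmod M$. Since $\phi$ is large, $c_\phi(q)\not\equiv2$ for some such $q$. Therefore $\Phi^0=0$.

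So $\Phi$ is invariant under $SL_2(\mathbb Z)$ and $\mathbf n(1/2)$, which generate $SL_2(\mathbb Z[1/2])$. The map $\delta\mapsto\Phi\{x,\delta x\}$ is then a homomorphism on $E$, independent of $x$. It kills unipotent elements, so it is zero. The argument with $T(q)$ now gives $\Phi=0$, a contradiction. ∎

## 6. Twists of $L_{alg}(1,g,\mathrm{St})$

In this section $f$ and $g$ are large. For even $\chi$, put
$$\nu(\chi)=v(L_{alg}(1,g,\chi,\mathrm{St}))+e(g).$$
Proposition 2.1 and Corollary 4.2 with $m=1$ give
$$\nu(\chi)\ge0\qquad(\chi^2\ne1).\tag{6.1}$$

**Theorem 6.1.** *For every $\varepsilon>0$ there is an even $\chi$ with $\chi^2\ne1$ such that $\nu(\chi)<\varepsilon$ and $L_{alg}(j,f,\chi)$ is a unit for all $1\le j\le2k-1$.*

By Proposition 5.1, fix an even $\chi_0$ of $2$-power conductor such that $\chi_0^2\ne1$ and all the $L_{alg}(j,f,\chi_0)$ are units. Let $K_0$ be the field it cuts out. We shall multiply $\chi_0$ by a character of $p$-power order, in the spirit of [KN]. The values $\nu(\chi)$ are controlled through congruences of a base change, as in [DHI] and [TU].

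Let $R$ be the integer ring of a sufficiently large finite extension of $\mathbb Q_p$, with uniformizer $\varpi$. For an $R$-module $X$, put $|X|=v(\varpi)\,\mathrm{length}(X)$. Let $W=\mathrm{Ad}^0\rho_g\otimes R[1/p]/R$.

For a real abelian field $K$ unramified at $p$, let $\mathrm{Sel}(K)\subset H^1(K,W)$ consist of the classes which are unramified outside $p$ and lie in $H^1_f$ above $p$. As $p>2\kappa$, we are in the Fontaine–Laffaille range [BK, Section 4]. Thus $H^1_f$ is defined for torsion modules, is compatible with submodules, and can be tested after an unramified extension.

**Proposition 6.2.** *Suppose that every character of $K$ is the product of a character of $2$-power conductor and a character of $p$-power order. Then $\sum_\chi\nu(\chi)\le|\mathrm{Sel}(K)|$, where $\chi$ runs over the characters of $K$.*

*Proof.* Let $d=[K:\mathbb Q]$, and let $\mathbf g$ be the base change of $g$ to $K$. By Proposition 5.1 and (2.2), there is an even $\psi$ of large $2$-power conductor such that all the values
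$$L_{alg}(\kappa-1,g,\chi\psi),\qquad L_{alg}(4,g,\chi\bar\psi)$$
are units. Here the Euler factors in (2.2) are units because the order of $\psi(q)$ grows with the conductor. We may assume that $\psi_K=\psi\circ N_{K/\mathbb Q}$ is ramified at every prime above $2$.

Let $E$ be the Hilbert Eisenstein series of weight $\kappa-4$ with Dirichlet series $L(s,\psi_K)L(s-\kappa+5,\bar\psi_K)$, and let $\mathfrak n$ be its level. Let $E_4$ be the series of weight $4$ and level one with Dirichlet series $\zeta_K(s)\zeta_K(s-3)$. Put
$$E'=\sum_{\mathfrak a\mid2}\mu(\mathfrak a)N\mathfrak a^{-4}\,E_4|V(\mathfrak n\mathfrak a^{-1}),$$
where $V$ is the usual level-raising operator. Above $2$, the section defining $E'$ is supported on the Borel subgroup times $K_0(\mathfrak n)$. Both $E$ and $E'$ are integral. By the $q$-expansion principle, so is the trace $\mathbf h$ of $EE'$ to level one.

We use the Rankin–Selberg method (cf. [Sh]) on $PGL_2(K)\backslash PGL_2(\mathbb A_K)$, giving volume one to $PGL_2(\widehat{\mathcal O}_K)$. It yields
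$$\langle\mathbf h,\mathbf g\rangle\sim\pi^{-d(\kappa+3)}L(\kappa-1,\mathbf g,\psi_K)L(4,\mathbf g,\bar\psi_K),\qquad\langle\mathbf g,\mathbf g\rangle\sim\pi^{-d(\kappa+1)}L(1,\mathbf g,\mathrm{St}).$$
The suppressed factors are powers of $2$, of the discriminant, and of factorials of integers less than $\kappa$. Factoring these $L$-functions over the characters of $K$, we obtain
$$v(\langle\mathbf h,\mathbf g\rangle/\langle\mathbf g,\mathbf g\rangle)=-\sum_\chi\nu(\chi).$$

Let $\mathbf T$ be the prime-to-$p$ Hecke algebra over $R$ on forms of weight $\kappa$, level one and trivial character, localized at $\mathbf g$. Let $\wp$ be the kernel of the homomorphism $\mathbf T\to R$ given by $\mathbf g$. Since $\bar\rho_g|_{G_K}$ is absolutely irreducible, only cusp forms occur in $\mathbf T$. There is a representation $G_K\to GL_2(\mathbf T)$ whose traces generate $\mathbf T$ [Ca2]. It has fixed determinant, is unramified outside $p$, and is crystalline with weights $0,\kappa-1$ above $p$ [Sk].

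The usual tangent space argument [DDT, Section 2.7] gives $|\wp/\wp^2|\le|\mathrm{Sel}(K)|$. The Fitting ideal of $\wp$ annihilates $\wp$. So $\mathbf T$ contains $\eta\,\mathrm{pr}_{\mathbf g}$ with $v(\eta)=|\wp/\wp^2|$. The assertion follows from the integrality of $\eta\,\mathrm{pr}_{\mathbf g}(\mathbf h)$. ∎

Next we choose auxiliary primes. We use the transverse condition of Mazur and Rubin [MR], and a variant of the two-prime device of [KLR].

Let $\mathcal M$ be a set of representatives of the simple $\mathbb F_p[G_{\mathbb Q}]$-modules occurring in the $\mathrm{Ad}^0\bar\rho_g\otimes\chi_0^i$. Each $M\in\mathcal M$ has dimension three over its endomorphism field, over which all dimensions below are taken. Put $M^*=\mathrm{Hom}(M,\mu_p)$. The modules $M$ and $M^*$ are pairwise non-isomorphic, since $\det M^*$ is ramified at $p$ and $\det M$ is not.

Let $\mathbb Q^{sol}$ be the maximal solvable extension of $\mathbb Q$. By Dickson's theorem, each of $\bar\rho_f,\bar\rho_g$ maps $G_{\mathbb Q^{sol}}$ onto $SL_2$ of a finite field. Counting elements, we find $\sigma\in G_{\mathbb Q^{sol}}$ with
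$$\mathrm{tr}\,\bar\rho_f(\sigma)\ne2,\qquad\mathrm{tr}\,\bar\rho_g(\sigma)\ne\pm2.$$
Fix $N\ge1$. Call a set $Q$ of primes *good* if the following hold:

- each $q\in Q$ splits completely in $K_0(\mu_{p^N})$;
- each $\mathrm{Frob}_q$ acts on $\bar\rho_f\oplus\bar\rho_g$ as a conjugate of $\sigma$;
- any two primes of $Q$ are $p^N$-th power residues of each other.

For $q\in Q$, the space $H^1(\mathbb Q_q,M)$ is the direct sum of the unramified line and the *transverse* line, which consists of the classes split by $\mathbb Q_q(\mu_q)$. Each is orthogonal to its counterpart for $M^*$.

Let $S_Q(M)$ be the Selmer group with the transverse condition at $Q$, the condition $H^1_f$ at $p$, and the unramified condition elsewhere. Let $S_Q(M^*)$ be the dual Selmer group. The two have the same dimension by the Greenberg–Wiles formula [DDT, Theorem 2.19], in which $p$ contributes $1$ and $\infty$ contributes $-1$.

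**Lemma 6.3.** *There is a non-empty good set $Q$, of cardinality bounded independently of $N$, such that $S_Q(M)=0$ for all $M\in\mathcal M$.*

*Proof.* Let $L$ be the extension of $\mathbb Q^{sol}$ cut out by $\bar\rho_f\oplus\bar\rho_g$. We have $H^1(SL_2(\mathbb F_{p^r}),\mathrm{Ad}^0)=0$ [DDT, Lemma 2.48], and a normal subgroup of $SL_2(\mathbb F_{p^r})$ has no quotient of order $p$. So restriction to $G_L$ is injective on each $H^1(\mathbb Q,M)$ and $H^1(\mathbb Q,M^*)$.

Take a finite linearly independent family in each of these spaces. The modules are simple and non-isomorphic, so the joint evaluation map on $G_L$ is surjective. Applying Chebotarev's theorem to $\sigma G_L$, we obtain:

(∗) A finite good set can be enlarged by a prime at which each of the given classes vanishes or not, as prescribed.

Put $d=\dim S_Q(M)$. Poitou–Tate duality gives the following rules for adding a prime $q$.

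- (i) If localization at $q$ is non-zero on both $S_Q(M)$ and $S_Q(M^*)$, then $d$ drops by one.
- (ii) If $d=1$, and localization is non-zero on $S_Q(M)$ and zero on $S_Q(M^*)$, then the dual group is unchanged. The new group for $M$ is spanned by a class ramified at $q$.
- (iii) If $d=0$, then the groups for $M$ and $M^*$ with no condition at $q$ are lines, spanned by classes ramified at $q$.

By (i) and (iii), after a bounded number of steps we reach a set $Q$ with $d\le1$ for all $M$. Let $\mathcal Z$ be the set of $M$ with $d=0$.

For every subset $B\subset\mathcal Z$, choose a new prime $q_B$ satisfying (ii), relative to $Q$, for all $M\notin\mathcal Z$. For each $M$, let $c_B$ and $c_B^*$ be the generators given by (ii) or (iii). The $c_B$ are independent as $B$ varies, since they ramify at different primes. The $c_B^*$ are independent if $M\in\mathcal Z$, and coincide otherwise.

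By (∗) there is a further prime $q'$ with the following property for all $M$ and $B$. Both $c_B$ and $c_B^*$ are non-zero at $q'$ if $M\in B$ or $S_{Q\cup\{q_B\}}(M)\ne0$, and both vanish at $q'$ otherwise.

Now take $B=\{M\in\mathcal Z: S_{Q\cup\{q'\}}(M)\ne0\}$. We show that $Q\cup\{q_B,q'\}$ has the required property.

If $S_{Q\cup\{q_B\}}(M)\ne0$, apply (i). Otherwise $M\in\mathcal Z$, and $c_B$ is not transverse at $q_B$. Let $c'$ be the generator given by (iii) for $q'$. The group with no condition at $q_B$ and $q'$ has basis $c_B,c'$. Suppose that $xc_B+yc'$ is transverse at both primes.

If $M\notin B$, then $c_B$ vanishes at $q'$ and $c'$ is not transverse there. Hence $y=0$, and then $x=0$.

If $M\in B$, then $c'$ is transverse at $q'$, while $c_B$ is unramified and non-zero there. Hence $x=0$. The local pairing of $c'$ and $c_B^*$ at $q'$ is non-zero. By reciprocity $c'$ is non-zero at $q_B$, where it is unramified. Hence $y=0$. ∎

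*Proof of Theorem 6.1.* Take $Q$ as in Lemma 6.3. Let $\chi_1=\prod_{q\in Q}\chi_q$, where $\chi_q$ has conductor $q$ and order $p^N$. Let $K$ be the cyclic field cut out by $\chi_0\chi_1$.

If $\delta$ generates $\mathrm{Gal}(K/\mathbb Q)$, then $\prod_\chi(\delta-\chi(\delta))=0$. Hence
$$|\mathrm{Sel}(K)|\le\sum_\chi|\mathrm{Sel}(K)^\chi|,$$
where $\mathrm{Sel}(K)^\chi$ is the $\chi$-eigenspace. Since $W^{G_K}=0$, this eigenspace lies in $H^1(\mathbb Q,W(\bar\chi))$. Its classes are in $H^1_f$ at $p$. They are unramified outside $Q\cup\{p\}$, because the ramification index of $2$ is prime to $p$.

Let $\chi$ be a character of $K_0$. Restriction to the inertia group at $q\in Q$ has image in $\mathrm{Hom}(\mathbb Z/p^N,W)$. Therefore
$$|\mathrm{Sel}(K)^\chi|\le|\mathrm{Sel}(K_0)|+3N\#Q,$$
and $\mathrm{Sel}(K_0)$ is finite by [NT, Theorem B].

For any other $\chi$, the inertia group at each $q\in Q$ has image $\langle\zeta\rangle$, where $\zeta\ne1$ is a $p$-power root of unity. Then $|H^1(\mathbb Q_q,W(\bar\chi))|\le3v(\zeta-1)$.

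We claim that localization at $Q$ is injective on $\mathrm{Sel}(K)^\chi$. A class killed by $\varpi$ comes from $H^1(\mathbb Q,W(\bar\chi)[\varpi])$. Choose the lift of $\mathrm{Frob}_q$ to be trivial on $\mu_q$. As $Q$ is good, $\chi(\mathrm{Frob}_q)=1$. So a coboundary with values in the $\mathrm{Frob}_q$-fixed summand of $W$ vanishes at $\mathrm{Frob}_q$. Thus a residual class which dies in $H^1(\mathbb Q_q,W(\bar\chi))$ is transverse, and the claim follows from Lemma 6.3.

The sum of $v(\zeta-1)$ over the non-trivial $p^N$-th roots of unity is $N$. Hence $|\mathrm{Sel}(K)|=O(N)$. By Proposition 6.2 and (6.1),
$$\sum_{i\bmod p^N}\nu(\chi_0\chi_1^i)=O(N),$$
since the two characters with $\chi^2=1$ do not depend on $N$. For large $N$, some $\chi=\chi_0\chi_1^i$ has $\nu(\chi)<\varepsilon$.

Finally, $\chi_0(q)=1$ and $c_f(q)\not\equiv2$ for $q\in Q$. So all the $L_{alg}(j,f,\chi)$ are units by (2.2). ∎

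## 7. Products of modular forms modulo $p$

Let $\ell$ be an odd prime which is a primitive root modulo $p$, and put $G=SL_2(\mathbb Q_\ell)$. Let $\mathcal S_w$ be the space of cusp forms over $\mathbb F$ of weight $w$ and arbitrary $\ell$-power level. It is a smooth $G$-module.

**Theorem 7.1.** *If $\pi'\subset\mathcal S_{\kappa-4}$ is a non-zero $G$-stable subspace, then the products $\pi'\cdot\mathcal S_4$ span $\mathcal S_\kappa$.*

For $N$ prime to $p\ell$, the group $G$ acts on $X_N=\varprojlim_bX(N\ell^b)_{\mathbb F}$ and on the Hodge bundle $\omega$. Vector bundles and divisors on $X_N$ are understood to come from a finite level. Degrees and slopes $\mu$ are normalized by $\deg\omega=1$. The Harder–Narasimhan filtration commutes with separable pullback, so it is $G$-stable on an equivariant bundle. We need two facts.

(a) *An invariant section of an equivariant bundle which vanishes at a cusp is zero.* Indeed, some element of the stabilizer of the cusp multiplies orders of vanishing by a non-trivial power of $\ell$.

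(b) *A non-zero invariant effective divisor has degree at least $p-1$.* It contains no cusp, for the same reason. It contains no ordinary point, since such a point has infinite Hecke orbit. By strong approximation, it therefore contains all the supersingular points. These form the divisor of the Hasse invariant.

**Lemma 7.2.** *Let $\mathcal G$ be a semistable equivariant bundle on $X_N$. Then every non-zero equivariant subbundle $\mathcal A\subset\mathcal G$ has slope $\mu(\mathcal G)$.*

*Proof.* Let $\mathrm{Fr}$ be the Frobenius morphism. Let $\mathcal B$ be any equivariant bundle, and $\mathcal C$ an equivariant subbundle of $\mathrm{Fr}^*\mathcal B$. The canonical connection gives an invariant linear map
$$\mathcal C\to(\mathrm{Fr}^*\mathcal B/\mathcal C)\otimes\omega^2.$$
It vanishes at the cusps, because $\Omega^1=\omega^2(-\text{cusps})$. By (a) it is zero. Hence $\mathcal C$ descends to an equivariant subbundle of $\mathcal B$, by Cartier's theorem.

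Applying this to Harder–Narasimhan filtrations, we see that all Frobenius pullbacks of $\mathcal G$ are semistable. The same then holds for $\mathcal G^\vee\otimes\mathcal G$ [RR]. This bundle has degree zero and is defined over a finite field. By [LS], some $\mathcal B=\mathrm{Fr}^{e*}(\mathcal G^\vee\otimes\mathcal G)$ is trivialized by a finite étale cover.

On such bundles $\mathrm{Fr}^*$ is an equivalence of categories. So for every $i$ we have $\mathcal B=\mathrm{Fr}^{i*}\mathcal B_i$, with $\mathcal B_i$ equivariant and defined at the same level. By the first paragraph, $\mathrm{Fr}^{e*}(\mathcal G^\vee\otimes\mathcal A)$ descends to every $\mathcal B_i$. Its ordinary degree at a fixed level is then divisible by every $p^i$, and so is zero. ∎

*Proof of Theorem 7.1.* Put $k'=\kappa-4$. By Serre duality, the smooth dual of $\mathcal S_w$ is $\varinjlim_bH^1(X(\ell^b),\omega^{2-w})$. Let $\pi$ be the annihilator of $\pi'\mathcal S_4$ in the smooth dual of $\mathcal S_\kappa$. It is $G$-stable. The principal congruence subgroup $K_1\subset G$ of level $\ell$ is a pro-$\ell$ group, so it suffices to prove $\pi=0$.

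A finite-dimensional subspace $U\subset\pi$ defines on $X_1$ an extension
$$0\to\omega^{-2}\otimes U^\vee\to\mathcal E_U\to\omega^{k'}\to0.$$
It is unique up to unique isomorphism, and so is functorial in $U$ and compatible with $G$. Every element of $\pi'$ lifts to a section of $\mathcal E_U$, because the obstruction pairs trivially with $\mathcal S_4$. The lift is unique.

Let $\mathcal V_U$ be the subbundle generically generated by all these lifts, and let $r$ be its rank. Then
$$0\le\deg\mathcal V_U\le k'-2(r-1).$$
So $r\le k'/2+1$. Choose a $K_1$-stable $U_0$ for which $r$ is maximal. For $K_1$-stable $U\supset U_0$, the $\mathcal V_U$ form a decreasing family of subsheaves of $\mathcal V_{U_0}$. They have a common generic fibre $V$, on which $G$ acts semilinearly. We show that, after passing to some $X_N$, their intersection is a vector bundle.

Away from the cusps, each $\mathcal V_U$ descends to $Y(\ell)$. So each strict decrease there costs a fixed amount of degree, and the family is eventually constant there.

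Fix a cusp, whose valuation has value group $\mathbb Z[1/\ell]$. Each $\mathcal V_U$ defines a valuation on $V$. The degrees converge, and $K_1$ has finitely many orbits on the cusps. Hence these valuations converge uniformly. Let $\mathcal V_{U_0}$ be defined at level $\ell^b$. By tame descent, each of the valuations is obtained by base change from the local field of $X(\ell^b)$, and hence so is the limit. This field is discretely valued, so the limit has an orthogonal basis over it. Let $a_1,\dots,a_r\in\mathbb R$ be the values of this basis.

The limit is compatible with $G$. Therefore multiplication by $\ell^2$ permutes the classes $a_i\bmod\mathbb Z[1/\ell]$, and
$$Na_i\in\mathbb Z[1/\ell],\qquad N=\prod_{j\le r}(\ell^{2j}-1).$$
Since $2r<p-1$, the integer $N$ is prime to $p$. On $X_N$ the $a_i$ lie in the value group. Thus $\mathcal V=\bigcap_U\mathcal V_U$ is an equivariant vector bundle on $X_N$.

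The bundle $\mathcal V$ is generically generated by the lifts of $\pi'$. So its maximal destabilizing subbundle $\mathcal G$ has slope at least $0$. The kernel of $\mathcal G\to\omega^{k'}$ is equivariant and embeds in $\omega^{-2}\otimes U_0^\vee$. By Lemma 7.2 it is zero. So $\mathcal G=\omega^{k'}(-B)$ for an invariant effective divisor $B$ of degree at most $k'<p-1$. By (b), $B=0$.

Hence every $\mathcal E_U$ splits on $X_N$. The splitting is unique, so it descends to $X_1$. Therefore $\pi=0$. ∎

Let $(E_8,\mathbf q)$ be the even unimodular lattice of rank $8$. For a Schwartz function $\varphi$ on $E_8\otimes\mathbb Q_\ell$, put
$$\theta_\varphi(\tau)=\sum_{x\in E_8[1/\ell]}\varphi(x)\mathbf e(\mathbf q(x)\tau).$$
The next result uses an integral form of Eichler's basis theorem (compare [Em]).

**Proposition 7.3.** *Every element of $\mathcal S_4$ is the reduction of some $\theta_\varphi$ with $\varphi$ taking values in $\mathcal O$.*

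*Proof.* Let $\mathfrak O$ be the Hurwitz order, which is the endomorphism ring of the supersingular elliptic curve $E_0$ in characteristic $2$. Let $x\mapsto\bar x$ be the reduction $\mathfrak O\to\mathbb F_4$. Let $\epsilon$ be a cubic character of $\mathbb F_4^\times$, with $\epsilon(0)=0$. Let $\mathcal S_2^-$ be the space of cusp forms over $\mathbb F$ of weight $2$ and level $2\ell^\infty$ on which $SL_2(\mathbb F_2)\cong S_3$ acts by the sign. We first show that $\mathcal S_2^-$ is spanned by series
$$\sum_{x\in\mathfrak O[1/\ell]}\epsilon^{\pm1}(\bar x)\varphi(x)\,\mathbf e(\mathrm{Nrd}(x)\tau/2)\tag{7.1}$$
with $\mathcal O$-valued Schwartz functions $\varphi$ on $\mathfrak O\otimes\mathbb Q_\ell$.

After rescaling $\tau$ by a power of $\ell^2$, we may work on the modular curve $C$ of $\varGamma(2)\cap\varGamma_1(\ell^b)$, $b\ge2$. Its fibre at $2$ consists of three copies of $X_1(\ell^b)$ meeting at the supersingular points, and is smooth elsewhere [KM, Chapter 13]. The group $S_3$ permutes the copies, and the stabilizer of each copy acts trivially on it. So the sign does not occur in the cohomology of this fibre.

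The sign part $H$ of $H^1(C,\mathcal O)$ is therefore the sum of the sign parts of the vanishing cycles at the supersingular points. On these, $(\mathfrak O\otimes\mathbb Z_2)^\times$ acts through $\epsilon^{\pm1}$ ([Ca1], [Yo]). Thus $H$ is a direct sum of spaces of functions $\xi$ on the points of order $\ell^b$ of $E_0$, extended by zero to $E_0[\ell^b]$, with
$$(T(j)\xi)(P)=\frac1{24}\sum_{\mathrm{Nrd}(x)=j}\epsilon^{\pm1}(\bar x)\,\xi(xP)\qquad(j\text{ odd}).$$
The forms $\sum_{j\text{ odd}}(T(j)\xi)(P)\mathbf e(j\tau/2)$ are of type (7.1).

Suppose that a linear combination of Fourier coefficients, with weights $t_j\in\mathcal O$, kills all these forms modulo $\mathfrak P$. Let $t$ be $\sum t_jT(j)$ composed with the sign projector. Then $t$ kills $H^1(C,\mathbb F)$. The endomorphism ring of the Jacobian $J$ of $C$ is saturated in that of its homology. So $t\in\mathrm{End}(J)\otimes\mathfrak P$, and $t$ kills the differentials modulo $\mathfrak P$. The linear combination therefore vanishes on all the forms in question. This proves the claim.

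On $X(\ell^b)$, the forms in $\mathcal S_2^-$ are the sections of a line bundle $\mathcal N$ with $\mathcal N^2=\omega^4(-\text{cusps})$. For large $b$ we have
$$\deg\mathcal N=2\,\mathrm{genus}-2+\tfrac12\#\{\text{cusps}\}\ge2\,\mathrm{genus}+1,$$
in terms of ordinary degrees. By normal generation [Mu], products of two series (7.1) span $\mathcal S_4$.

For $\sigma\in GL_{\mathbb F_2}(\mathbb F_4)$, consider the lattice $\{(x,y)\in\mathfrak O^2:\bar y=\sigma\bar x\}$ with the form $(\mathrm{Nrd}\,x+\mathrm{Nrd}\,y)/2$. It is even unimodular, hence isomorphic to $E_8$. For $i=1,2$ and $s,t\in\mathbb F_4$ we have
$$\epsilon^{-i}(s)\epsilon(t)=\sum_{u\in\mathbb F_4^\times}\epsilon(u)\,\mathbf 1_{t=us^i},$$
and likewise with $\epsilon^{-1}$ in place of $\epsilon$. So a product of two series (7.1) is an $\mathcal O$-combination of series $\theta_\varphi$. ∎

## 8. Proofs of the main theorems

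### 8.1. Proof of Theorem 3.2

Take $\chi$ as in Theorem 6.1. Twist (3.1) by $\chi$ and put $s=1$. The Hecke $L$-values that occur are at the $2n$ consecutive critical points $k-n+1,\dots,k+n$, and the gamma factors match. Hence
$$v(L_{alg}(1,F,\chi,\mathrm{St}))=\nu(\chi)-e(g)-ne(f)-v(\mathcal P(F)).$$
Apply Corollary 4.2 and let $\varepsilon\to0$. We obtain
$$v(\eta)\ge v(\mathcal P(F))+e(g)+ne(f),\tag{8.1}$$
which is (1).

For (2), let $F=F_1,\dots,F_s$ be the eigenforms congruent to $F$, up to scalars. Suppose that each $F_i$ is of some type $(f_i,g_i)$. Let $\mathbf T\subset R^s$ be the corresponding local factor of the image of $\mathbf L\otimes R$. Let $\rho_i$ be the Galois representation corresponding to (3.1) for $F_i$. It is the sum of $\mathrm{Ad}^0\rho_{g_i}$ and $2n$ consecutive Tate twists of $\rho_{f_i}$. By Chebotarev's theorem, the trace of $(\rho_i)_i$ takes values in $\mathbf T$. In particular all the $\bar\rho_i$ have the same constituents.

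The summands of $\bar\rho_1$ are irreducible. The $p-1$ Tate twists of $\bar\rho_f$ are distinct, and $2n<p-1$. Hence $\bar\rho_{f_i}\cong\bar\rho_f$ and $\mathrm{Ad}^0\bar\rho_{g_i}\cong\mathrm{Ad}^0\bar\rho_g$. Thus $\bar\rho_{g_i}$ is either $\bar\rho_g$ or its twist by the quadratic character of conductor $p$. In the second case, comparison on tame inertia forces $p=2\kappa-1$ or $p=2\kappa-3$. So $\bar\rho_{g_i}\cong\bar\rho_g$.

Consider the $\mathbf T$-algebra generated by the image of $(\rho_i)_i$. Lifting idempotents, we see that it contains the projection onto each summand. Therefore the traces of $(\rho_{f_i})_i$ and $(\mathrm{Ad}^0\rho_{g_i})_i$ lie in $\mathbf T$.

Let $t(\sigma)$ be the trace of $(\rho_{g_i}(\sigma))_i$. Then $t(\sigma)^2\in\mathbf T$. By Hensel's lemma, $t(\sigma)\in\mathbf T$ whenever $\mathrm{tr}\,\bar\rho_g(\sigma)\ne0$. For general $\sigma$, use
$$t(\sigma)t(\tau)=t(\sigma\tau)+\det\rho_g(\tau)\,t(\sigma\tau^{-1}).$$
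Since $g$ is large, $\tau$ can be chosen so that the three traces other than $t(\sigma)$ are units. So $t(\sigma)\in\mathbf T$ always.

Thus $\mathbf T$ contains $(c_{f_i}(\ell))_i$ and $(c_{g_i}(\ell))_i$ for all $\ell\ne p$. By Proposition 2.1 and multiplicity one, it contains $\eta\,\mathrm{pr}_F$ with $v(\eta)=e(f)+e(g)$. Now (8.1) gives $v(\mathcal P(F))+(n-1)e(f)\le0$. This proves (2). ∎

### 8.2. Proof of Theorem 3.3

Put $m=2n+1$. For a prime $\ell$, write $c_f(\ell)=\ell^{k-1/2}(\alpha+\alpha^{-1})$. Choose an odd prime $\ell$ which is a primitive root modulo $p$ and satisfies
$$\alpha^2\not\equiv\ell^i\bmod\mathfrak P\qquad(i\text{ odd},\ |i|\le m+2).\tag{8.2}$$
For given $\ell\bmod p$, this excludes at most $m+3<p$ values of $c_f(\ell)\bmod\mathfrak P$. The trace takes at least $p$ values on every coset of $SL_2(\mathbb F_p)$. So such an $\ell$ exists.

Fix an index $A$, and let $J$ be the corresponding Jacobi group over $\mathbb Z[1/\ell]$. The following lemma is a local counterpart of Böcherer's description [Bo] of the Fourier–Jacobi coefficients of Eisenstein series.

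**Lemma 8.1.** *Let $\phi$ be an $\mathcal O$-combination of $J$-translates of $\phi_A$. Then the average of $\phi(\tau,0)$ over $SL_2(\mathbb Z_\ell)$ is an $\mathcal O$-combination of the forms $\phi_{A[\gamma]}(\tau,0)$ with $\gamma\in GL_m(\mathbb Z[1/\ell])$.*

*Proof.* Let $\mathcal I(X)$ be the degenerate principal series of $Sp_{m+1}(\mathbb Q_\ell)$, induced without normalization from the character $X^{\mathrm{ord}\det}$ of the Siegel parabolic subgroup. Let $\xi_0$ be its spherical vector. For $X=\alpha\ell^{-(m+2)/2}$ this representation is unitary and has the Satake parameters of $I$. So it maps onto the representation generated by $I$, with $\xi_0\mapsto I$.

Taking the $A$-th Fourier–Jacobi coefficient factors through the coinvariants of $\mathrm{Sym}_m(\mathbb Q_\ell)$ for the character $\psi(\mathrm{tr}\,AB)$, where $\psi$ is the standard additive character. As $A$ is non-degenerate, only the open Bruhat cell contributes to them. Hence the coefficient attached to $\xi\in\mathcal I(X)$ depends only on the function
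$$W_\xi(y,\delta)=\int_{\mathrm{Sym}_m(\mathbb Q_\ell)}\xi\big(w\,\mathbf n(B)\mathbf u(y)\delta\big)\,\psi(-\mathrm{tr}\,AB)\,dB\qquad(y\in\mathbb Q_\ell^m,\ \delta\in G).$$
Here $w$ is the long Weyl element of $Sp_m$, and $\mathbf u(y)$ is the Levi element $\left(\begin{smallmatrix}1_m&y\\0&1\end{smallmatrix}\right)$. The integral stabilizes on large compact subgroups.

The function $W_\xi$ is a Schwartz function of $y$, and
$$W_\xi\big(y,\mathbf n(b)\,\mathrm{diag}(a,a^{-1})\delta\big)=\psi(bA[y])X^{\mathrm{ord}\,a}W_\xi(ay,\delta).\tag{8.3}$$
The Heisenberg group acts through translations of $y$ and multiplications by roots of unity. If $\xi$ is $SL_2(\mathbb Z_\ell)$-invariant, then $W_\xi$ is determined by $W_\xi(\cdot,1)$. By (8.3), this function is $\mathbb Z_\ell^\times$-invariant and supported on $\{A[y]\in\mathbb Z_\ell\}$.

Let $\mathcal D$ be the module of $\mathcal O$-valued Schwartz functions with these two properties. It is spanned by the characteristic functions $\mathbf 1_L$ of the lattices $L$ on which $A$ is integral. To see this, put $L_0=\mathbb Z_\ell^m$. For $y\neq0$ and large $e$, the set $\mathbb Z_\ell^\times y+\ell^eL_0$ is the difference of the lattices $\mathbb Z_\ell y+\ell^eL_0$ and $\ell\mathbb Z_\ell y+\ell^eL_0$.

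Let $L=\gamma L_0$ be integral, and let $\xi_L$ be the translate of $\xi_0$ by the Levi element $\gamma\perp1$. We claim that
$$W_{\xi_L}(\cdot,1)=X^{\mathrm{ord}\det\gamma}\sum_{L'\supset L}(\ell^{m+1}X^2)^{\mathrm{ord}[L':L_0]}\,d(L',X)\,\mathbf 1_{L'}.\tag{8.4}$$
Here $L'$ runs over the integral lattices, $[L':L_0]$ is the generalized index, and $d(L',\ell^{-j})$ is the density of primitive representations of $L'$ by the sum $\mathsf H^j$ of $j$ hyperbolic planes.

Both sides of (8.4) are Laurent polynomials in $X$, so we may take $X=\ell^{-j}$ with $j$ large. Then $\xi_0$ is the Siegel–Weil section of $\mathsf H^j$. The left side at $y$ is $X^{\mathrm{ord}\det\gamma}$ times the measure of the isometric embeddings $\iota:\mathbb Q_\ell^m\to\mathsf H^j\otimes\mathbb Q_\ell$ with $\iota(L+\mathbb Z_\ell y)\subset\mathsf H^j$. Sorting these by $L'=\iota^{-1}(\mathsf H^j)$ gives (8.4).

By [Ki], $d(L',X)$ is a product of factors $1\pm\ell^iX$ with $0\le i\le m$. For our $X$ these are units, by (8.2). So the system (8.4) is triangular with unit diagonal, and the $W_{\xi_L}(\cdot,1)$ span $\mathcal D$.

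By (8.3) and (8.4), the functions $W_\xi$ attached to the $J$-translates of $\xi_0$ take values in $\mathcal O$. This persists after averaging over $SL_2(\mathbb Z_\ell)$, whose pro-order is prime to $p$. The averaged function lies in $\mathcal D$, so it is an $\mathcal O$-combination of the $W_{\xi_L}$. At $z=0$, the coefficient attached to $\xi_L$ is a unit times $\phi_{A[\gamma]}(\tau,0)$. This proves the lemma. ∎

We now choose an index which splits off $E_8$, as in [KY]. Since $v(h)=0$, there is a fundamental discriminant $D$ with $c_h(|D|)$ a unit. We have $2n-6\ge2$. By [Ka2, Lemma 4.5], there is a positive definite half-integral $T'$ of degree $2n-6$ with $\det(2T')=|D|$, unless $D=1$ and $2n-6\equiv4\bmod8$. In that case there is one with $\det(2T')=\ell^2$.

Let $A_0$ be the matrix of $(E_8,\mathbf q)$. In the two cases, $c_I(A_0\perp T')$ equals
$$c_h(|D|)\qquad\text{or}\qquad c_h(1)\big(c_f(\ell)-\ell^k-\ell^{k-1}\big).$$
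Both are units, the second by (8.2). Let $A=A_0\perp A'$ be obtained from $A_0\perp T'$ by deleting the last row and column. Since $E_8$ is unimodular,
$$\phi_A(\tau,z_0,z')=\theta_{E_8}(\tau,z_0)\,\phi'(\tau,z'),$$
where $\phi'$ is a Jacobi cusp form of weight $\kappa-4$ and index $A'$ with $v(\phi')=0$.

Let $\pi'\subset\mathcal S_{\kappa-4}$ be spanned by the reductions of the forms $(\phi'|\gamma')(\tau,0)$, where $\gamma'$ runs over the Jacobi group of $A'$ over $\mathbb Z[1/\ell]$. It is $G$-stable. Translations of $z'$ by $\ell^b$-torsion points isolate the Fourier coefficients of $\phi'$ whose $z'$-index lies in a given class modulo $\ell^b$. Taking $b$ large, we see that $\pi'\ne0$.

The Heisenberg translates of $\mathbf 1_{E_8\otimes\mathbb Z_\ell}$ span the $\mathcal O$-valued Schwartz functions, and the same holds for any $G$-translate of it. So the $\mathcal O$-span of the $J$-translates of $\phi_A$, restricted to $z=0$, contains every product
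$$\theta_\varphi(\tau)\cdot(\phi'|\gamma')(\tau,0)$$
with $\varphi$ taking values in $\mathcal O$. By Proposition 7.3 and Theorem 7.1, the reductions of these products span $\mathcal S_\kappa$.

Average over $SL_2(\mathbb Z_\ell)$ and apply Lemma 8.1. We find that every integral form in $S_\kappa(SL_2(\mathbb Z))$ is congruent modulo $\mathfrak P$ to an $\mathcal O$-combination of the $\phi_{A[\gamma]}(\tau,0)$. Nakayama's lemma gives the first assertion.

Finally, write $g$ itself as an $\mathcal O$-combination of forms $\phi_B(\tau,0)$. Then $1$ is an $\mathcal O$-combination of the $c_{\widetilde{\mathcal F}_{h,g}}(B)$, so $v(\widetilde{\mathcal F}_{h,g})\le0$. ∎
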